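\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newcommand{\defn}{\coloneqq}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dif}{\mathop{}\!\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Feyn}{\mathrm{F}}
\newcommand{\aFeyn}{{\overline{\mathrm{F}}}}
\newcommand{\cinner}[2]{(#1\,|\,#2)}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Ran}{\mathcal{R}}
\DeclareMathOperator{\Ker}{\mathcal{N}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
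\numberwithin{equation}{section}

\title{A Short Proof of the Existence\\ of the In-Out Feynman Propagator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Derezi\'nski and Siemssen proved that a pseudo-unitary evolution on a Krein
space, with boundary conditions given by two admissible involutions, always
has a Feynman and an anti-Feynman inverse. We obtain their theorem from one
application of the Riesz lemma, to the sum of the ``in'' and the ``out''
scalar product. The argument gives both inverses by a single formula. It also
shows that the subspaces which define the Feynman boundary conditions are
orthogonal complements for this sum.
\end{abstract}

\section{Introduction}

The retarded and advanced propagators of the Klein--Gordon equation are
obtained by solving a Cauchy problem. The Feynman propagator is different: half
of its data is prescribed in the past and the other half in the future. For
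hyperbolic equations such two-point problems are often ill-posed. The main
result of Derezi\'nski and Siemssen \cite{DS} is that the Feynman problem is
always solvable, provided that the dynamics acts on a Krein space and conserves
the charge. The purpose of this paper is to give a simpler proof.

\subsection{The Feynman boundary conditions}

Solutions of the Klein--Gordon equation carry a conserved indefinite Hermitian
form $Q$, the charge. A choice of vacuum splits the space of solutions into
particles and antiparticles. This splitting is encoded in an involution $S$ for
which $\cinner{v}{QSw}$ is a scalar product. In scattering theory there are two
such involutions, $S_-$ for the past and $S_+$ for the future.

The Feynman boundary conditions allow only particles after the source has
acted, and only antiparticles before. They determine an inverse when every
solution is, in exactly one way, the sum of an out-particle and an
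in-antiparticle. In \cite{DS} this property is called \emph{asymptotic
complementarity}.

\subsection{Adding the in and out scalar products}

The sum of the two scalar products is $\cinner{v}{Q(S_++S_-)w}$. It is again a
Hilbert scalar product, so by the Riesz lemma every $w$ has the form
$(S_++S_-)u$. Then
\[
  w=(S_++\one)u+(S_--\one)u
\]
is the required decomposition, and its two terms are orthogonal for the same
scalar product. Interchanging the signs in front of $\one$ gives the
anti-Feynman decomposition.

This argument is Prop.~\ref{prop:main}. In Thm.~\ref{thm:main} we deduce from it
the existence theorem, for finite and infinite time intervals. As in \cite{DS},
the evolution is a hypothesis of that theorem. Sect.~\ref{sec:KG} translates
the result to the Klein--Gordon operator.

\subsection{Comparison with literature}

Theorem~\ref{thm:main} is due to Derezi\'nski and Siemssen
\cite[Subsects.~4.4, 4.6, 4.7]{DS}. Their proof studies the \emph{product} of
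the two involutions. They show that it is positive, extract a strict
contraction from its Cayley transform, and write the involutions as block
matrices. They then invert $\Upsilon=\frac14(S_++S_-)^2$ and apply two algebraic
propositions on pairs of projections. Complementarity is also derived, using
constructions for pairs of projections, by Derezi\'nski and Ga\ss\
\cite[App.~A]{DG}. For Feynman inverses on asymptotically Minkowski spacetimes,
obtained by microlocal methods, see \cite{GW,Vasy}.

As a statement about Krein spaces, complementarity is classical, and the
shortest earlier proof that we know is the textbook one \cite{AI,Bognar}. One
projects one subspace along the other, proves a lower bound for this map,
concludes that its range is closed, and uses maximality to show that the range
is dense. In a variant, one writes both subspaces as graphs of contractions and
sums a Neumann series. That method also allows one of the subspaces to be only
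semidefinite, which is not needed here.

The proof below has no lower bound to establish, no closed range or density
step, no contraction and no spectral theory. It treats the Feynman and the
anti-Feynman pair at once, and the identity that proves the decomposition is
also the formula for the projections.

Its ingredients have precedents. The sum of two complex structures tamed by a
symplectic form is invertible because positive forms can be added. In finite
dimension this is the starting point of S\'evennec's argument presented in
\cite{Audin}. Moreover, $\frac12(S_++S_-)$ is a difference of two projections,
and the relation between the invertibility of such differences and
complementarity is well known \cite{Buckholtz,KR}. Finally, the inverse of a sum
of two covariance matrices appears, in an expression analogous to
\eqref{eq:proj}, in the overlap formulas for fermionic Gaussian states
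\cite{BG}. Our contribution is to combine these observations into a direct
proof. We have not found this proof, or the orthogonality statement, in the
literature.

\section{Preliminaries}

We use the terminology of \cite{DS}. Sesquilinear forms are antilinear in the
first argument. The range and the nullspace of $A$ are denoted $\Ran(A)$ and
$\Ker(A)$.

Let $\cW$ be a \emph{Hilbertizable space}, that is, a complex topological vector
space whose topology comes from a complete scalar product. Any such scalar
product is called \emph{compatible}. Let $\cinner{v}{Qw}$ be a bounded
Hermitian form on $\cW$.

\begin{definition}
  A bounded operator $S_\bullet$ with $S_\bullet^2=\one$ is an \emph{admissible
  involution} if
  \[
    \cinner{v}{w}_\bullet\defn\cinner{v}{QS_\bullet w}=\cinner{S_\bullet v}{Qw}
  \]
  is a compatible scalar product. Its \emph{particle space}
  $\cZ_\bullet^{(+)}$ and \emph{antiparticle space} $\cZ_\bullet^{(-)}$ are
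  \[
    \cZ_\bullet^{(\pm)}\defn\Ker(S_\bullet\mp\one)=\Ran(S_\bullet\pm\one).
  \]
  If an admissible involution exists, $(\cW,Q)$ is a \emph{Krein space}.
\end{definition}

From now on $(\cW,Q)$ is a Krein space. The form $Q$ is then non-degenerate,
since $\cinner{S_\bullet w}{Qw}=\norm{w}_\bullet^2$.

A bounded invertible operator $R$ is \emph{pseudo-unitary} if
$\cinner{Rv}{QRw}=\cinner{v}{Qw}$. In this case $RS_\bullet R^{-1}$ is admissible
whenever $S_\bullet$ is: its scalar product is
$\cinner{R^{-1}v}{R^{-1}w}_\bullet$. The \emph{$Q$-adjoint} of a bounded
operator $A$ is defined by $\cinner{A^{*Q}v}{Qw}=\cinner{v}{QAw}$.

\section{Pairs of admissible involutions}

\subsection{Complementarity}

\begin{proposition}\label{prop:main}
  Let $S_1,S_2$ be admissible involutions. Then $T\defn S_1+S_2$ has a bounded
  inverse and, for both choices of sign,
  \[
    \cW=\cZ_1^{(\pm)}\oplus\cZ_2^{(\mp)}.
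  \]
  This decomposition is orthogonal for
  $\cinner{v}{w}_{12}\defn\cinner{v}{w}_1+\cinner{v}{w}_2$. The projections onto
  its two summands are
  \begin{equation}\label{eq:proj}
    (S_1\pm\one)T^{-1},\qquad (S_2\mp\one)T^{-1}.
  \end{equation}
\end{proposition}

\begin{proof}
  The scalar product $\cinner{v}{u}_{12}=\cinner{v}{QTu}$ is compatible, being a
  sum of two compatible ones. By the Riesz lemma, for each $w$ there is a unique
  $u$, depending boundedly on $w$, such that $\cinner{v}{Qw}=\cinner{v}{u}_{12}$
  for all $v$. This equation means $w=Tu$. Hence $T^{-1}$ exists and is bounded,
  and
  \[
    w=(S_1\pm\one)u+(S_2\mp\one)u\in\cZ_1^{(\pm)}+\cZ_2^{(\mp)}.
  \]
  The sum is orthogonal, hence direct, because for $x\in\cZ_1^{(\pm)}$ and
  $y\in\cZ_2^{(\mp)}$
  \[
    \cinner{x}{y}_{12}=\cinner{S_1x}{Qy}+\cinner{x}{QS_2y}
    =\pm\cinner{x}{Qy}\mp\cinner{x}{Qy}=0.\qedhere
  \]
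\end{proof}

\subsection{Maximal subspaces}

The ``maximally positive'' and ``maximally negative'' subspaces of \cite{DS} are
the particle and antiparticle spaces of admissible involutions. In \cite{DG}
they are described intrinsically. For completeness we prove the standard fact
that the two descriptions agree. It is not used in the proof of
Thm.~\ref{thm:main}.

A subspace $\cZ$ is \emph{uniformly positive} if $\cinner{z}{Qz}\geq c\norm{z}^2$
on $\cZ$, for some $c>0$ and some compatible norm. It is \emph{uniformly
negative} if it is uniformly positive for $-Q$.

\begin{proposition}\label{prop:max}
  The maximal uniformly positive (negative) subspaces are exactly the particle
  (antiparticle) spaces of admissible involutions.
\end{proposition}

\begin{proof}
  Replacing $Q$ by $-Q$, it is enough to treat the positive case. The space
  $\cZ_\bullet^{(+)}$ is uniformly positive, and any larger subspace contains a
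  nonzero vector of $\cZ_\bullet^{(-)}$.

  Conversely, let $\cZ$ be maximal uniformly positive. It is closed, since its
  closure is uniformly positive too. Thus it is a Hilbert space under $Q$, and
  the Riesz lemma gives a bounded projection $\Pi=\Pi^{*Q}$ onto $\cZ$. If
  $y\in\Ker(\Pi)$, then $\cinner{y}{Qy}\leq0$, as otherwise $\cZ+\CC y$ would be
  uniformly positive. So for the involution $S\defn2\Pi-\one$ the bounded
  Hermitian form $q(v,w)\defn\cinner{v}{QSw}$ is non-negative. For any admissible
  $S_0$, the Schwarz inequality gives
  \[
    \norm{v}_0^2=q(v,SS_0v)\leq C\,q(v,v)^{1/2}\norm{v}_0 .
  \]
  Hence $q$ is a compatible scalar product, and $S$ is admissible with particle
  space $\cZ$.
\end{proof}

By Props.~\ref{prop:main} and~\ref{prop:max}, any maximal uniformly positive
subspace is complementary to any maximal uniformly negative one.

\begin{remark}
  Maximality among semidefinite subspaces would not suffice. In $\CC^2$ with
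  $Q=\operatorname{diag}(1,-1)$, the line $\CC(1,1)$ is both maximal non-negative
  and maximal non-positive, and it is not complementary to itself. Thus the
  semidefinite conditions listed in \cite[Subsect.~4.3]{DS} have to be read in
  the uniform sense, which is the sense used in the proof given there.
\end{remark}

\section{Evolutions on Krein spaces}

Let $I=[t_-,t_+]$ be a finite interval or $I=\RR$, with $0\in I$. Let $R(t,s)$,
$t,s\in I$, be a \emph{pseudo-unitary evolution}: a strongly continuous family
of pseudo-unitary operators with $R(t,t)=\one$ and $R(t,s)R(s,r)=R(t,r)$. By the
uniform boundedness principle, $R$ is bounded on compact subsets of $I\times I$.

\subsection{The Cauchy data operator}

Formally, the Cauchy data operator is $M=\partial_t+\im B(t)$, where $B(t)$
generates $R$. The following definition does not require a generator.

\begin{definition}
  For $u\in C(I,\cW)$ and $f\in L^1_{\mathrm{loc}}(I,\cW)$ we write $Mu=f$ if
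  \begin{equation}\label{eq:duhamel}
    u(t)=R(t,s)u(s)+\int_s^tR(t,r)f(r)\dif r,\qquad t,s\in I.
  \end{equation}
\end{definition}

\begin{remark}\label{rem:gen}
  Suppose that $R$ has a generator in the following sense: $\cW_1$ is a
  Hilbertizable space continuously and densely embedded in $\cW$, the operators
  $B(t):\cW_1\to\cW$ are bounded and norm continuous in $t$, and
  $\partial_sR(t,s)w=\im R(t,s)B(s)w$ for $w\in\cW_1$. For
  $u\in C(I,\cW_1)\cap C^1(I,\cW)$ we then have
  \[
    \partial_r\bigl(R(t,r)u(r)\bigr)=R(t,r)\bigl(\partial_r+\im B(r)\bigr)u(r).
  \]
  Integrating over $r$, we see that $Mu=(\partial_t+\im B(t))u$.
\end{remark}

\subsection{Boundary conditions}

We fix two families of admissible involutions $S_\pm(t)$ such that
\begin{equation}\label{eq:transport}
  S_\pm(t)=R(t,s)S_\pm(s)R(s,t),\qquad t,s\in I.
\end{equation}
Each family is determined by its value at one time, which can be any admissible
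involution. This covers both situations considered in \cite{DS}:
\begin{enumerate}
  \item If $I$ is finite, $S_+(t_+)$ and $S_-(t_-)$ are chosen freely.
  \item If $I=\RR$, one assumes $R(t,s)=\e^{-\im(t-s)B_\pm}$ for large
    $\pm t,\pm s$, with $B_\pm$ \emph{stable}. This means that $B_\pm$ is
    self-adjoint for a compatible scalar product, $\Ker(B_\pm)=\{0\}$, and
    $\sgn(B_\pm)$ is admissible. One sets $S_\pm(t)\defn\sgn(B_\pm)$ for large
    $\pm t$.
\end{enumerate}
The particle and antiparticle spaces of $S_\pm(t)$ are denoted
$\cZ_\pm^{(+)}(t)$ and $\cZ_\pm^{(-)}(t)$.

\begin{definition}
  Let $Mu=f$, where $f$ vanishes outside a compact interval $[a,b]\subset I$.
  The \emph{Feynman} ($\sigma=+1$) and \emph{anti-Feynman} ($\sigma=-1$)
  \emph{boundary conditions} are
  \begin{equation}\label{eq:bc}
    u(b)\in\cZ_+^{(\sigma)}(b),\qquad u(a)\in\cZ_-^{(-\sigma)}(a).
  \end{equation}
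\end{definition}

By \eqref{eq:duhamel} and \eqref{eq:transport}, these conditions do not depend on
the choice of $[a,b]$. For finite $I$ one can take $[a,b]=I$.

\subsection{The Feynman and anti-Feynman inverses}

Let $\theta$ be the Heaviside function. By Prop.~\ref{prop:main} we can define,
for $\sigma=\pm1$,
\begin{equation}\label{eq:kernel}
  E^\sigma(t,s)\defn R(t,s)
  \bigl(\theta(t-s)S_+(s)-\theta(s-t)S_-(s)+\sigma\one\bigr)
  \bigl(S_+(s)+S_-(s)\bigr)^{-1}.
\end{equation}
We set $(E^\sigma f)(t)\defn\int_IE^\sigma(t,s)f(s)\dif s$, and write
$E^\Feyn\defn E^{+1}$ and $E^\aFeyn\defn E^{-1}$. By \eqref{eq:proj}, these are
the operators defined in \cite[Subsect.~3.4]{DS}. Below,
$L^1_{\mathrm c}(I,\cW)$ denotes the integrable functions with compact support
in $I$, and $\langle t\rangle\defn(1+t^2)^{1/2}$.

\begin{theorem}\label{thm:main}
  Let $R$ be a pseudo-unitary evolution on a Krein space, let $S_\pm(t)$ be
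  admissible involutions satisfying \eqref{eq:transport}, and let $\sigma=\pm1$.
  \begin{enumerate}
    \item Asymptotic complementarity holds:
      $\cW=\cZ_+^{(\sigma)}(t)\oplus\cZ_-^{(-\sigma)}(t)$ for all $t\in I$.
    \item For every $f\in L^1_{\mathrm c}(I,\cW)$, the equation $Mu=f$ has
      exactly one solution satisfying \eqref{eq:bc}, namely $u=E^\sigma f$. In
      particular, $E^\sigma Mu=u$ whenever $Mu$ is defined and $u$ has compact
      support in the interior of $I$.
    \item For $f,g\in L^1_{\mathrm c}(I,\cW)$,
      \[
        \int_I\cinner{(E^\Feyn f)(t)}{Qg(t)}\dif t
        =-\int_I\cinner{f(t)}{Q(E^\aFeyn g)(t)}\dif t.
      \]
    \item If $I$ is finite, $E^\sigma$ is bounded on $L^2(I,\cW)$, injective, and
      has a dense range. If $I=\RR$ and $R$ is uniformly bounded, $E^\sigma$ is
      bounded from $\langle t\rangle^{-\gamma}L^2(\RR,\cW)$ to
      $\langle t\rangle^{\gamma}L^2(\RR,\cW)$ for $\gamma>\frac12$.
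  \end{enumerate}
\end{theorem}

\begin{proof}
  (1) is Prop.~\ref{prop:main} applied to $S_+(t)$ and $S_-(t)$.

  For the other statements we replace every function $u(t)$ by $R(0,t)u(t)$.
  This preserves $Q$, supports, continuity and local integrability. Under the
  hypotheses of (4) it is an isomorphism of the spaces named there. It turns
  $R(t,s)$ into $\one$ and $S_\pm(t)$ into $S_\pm(0)$. So we may assume that
  $R=\one$ and that $S_\pm$ are constant. Put $T\defn S_++S_-$.

  (2): The solutions of $Mu=f$ are $u(t)=u(a)+\int_a^tf$, with $u(a)$ arbitrary.
  They satisfy
  \[
    \int_If=u(b)+\bigl(-u(a)\bigr),
  \]
  and \eqref{eq:bc} says that this is the decomposition of $\int_If$ according to
  (1). By \eqref{eq:proj}, this happens if and only if
  $u(a)=-(S_--\sigma\one)T^{-1}\int_If$. Equivalently,
  \[
    u(t)=(S_++\sigma\one)T^{-1}\int_{s<t}f(s)\dif s
        -(S_--\sigma\one)T^{-1}\int_{s>t}f(s)\dif s=(E^\sigma f)(t).
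  \]
  If $u$ has compact support in the interior of $I$, then so does $Mu$, and
  \eqref{eq:bc} holds trivially.

  (3): The operators $S_\pm$ and $T^{-1}$ equal their $Q$-adjoints. Also
  $TS_\pm=\one+S_\mp S_\pm=S_\mp T$, so that $T^{-1}S_\mp=S_\pm T^{-1}$. Hence
  \[
    E^\Feyn(s,t)^{*Q}
    =\bigl(\theta(s-t)S_--\theta(t-s)S_++\one\bigr)T^{-1}=-E^\aFeyn(t,s),
  \]
  and the claim follows from Fubini's theorem.

  (4): The kernel $E^\sigma(t,s)$ is bounded, so $E^\sigma$ maps $L^1$ boundedly
  to $L^\infty$. This gives both boundedness statements. Let $I$ be finite. If
  $E^\sigma f=0$, then $\int_s^tf=0$ for all $s,t$ by (2), so $f=0$. Again by
  (2), the range contains all $C^1$ functions with compact support in the
  interior of $I$.
\end{proof}

Thus, on a finite interval, $(E^\Feyn)^{-1}$ and $(E^\aFeyn)^{-1}$ are closed,
densely defined realizations of $M$ with $0$ in their resolvent sets.

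\section{Abstract Klein--Gordon operator}\label{sec:KG}

It remains to pass from the Cauchy data to the second order equation. We do this
as in \cite[Sect.~5]{DS}. Let $L(t)$, $\alpha(t)$ and $W(t)$ be operators on a
Hilbert space $\cK$, let $D_t\defn-\im\partial_t$, and set
\[
  K\defn L(t)-\bigl(D_t+W^*(t)\bigr)\alpha(t)^{-2}\bigl(D_t+W(t)\bigr),\qquad
  B(t)\defn\begin{bmatrix}W(t)&\alpha(t)^2\\L(t)&W^*(t)\end{bmatrix}.
\]
The overall sign of $K$ is opposite to that in \cite{DS}. It is chosen so that
$K=\partial_t^2-\Delta+m^2$ on Minkowski space. With
$\iota f\defn\left[\begin{smallmatrix}0\\f\end{smallmatrix}\right]$,
multiplication of matrices gives
\begin{equation}\label{eq:reduction}
  \bigl(\partial_t+\im B(t)\bigr)w_u=\im\,\iota Ku,\qquad
  w_u\defn\begin{bmatrix}u\\-\alpha^{-2}(D_t+W)u\end{bmatrix}.
\end{equation}
So the first order form of $Ku=f$ is $Mw=\im\,\iota f$.

Fix a positive self-adjoint operator $L_0$ on $\cK$ with a bounded inverse,
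typically $L(0)$ plus a constant. Let $\cK_\beta\defn L_0^{-\beta/2}\cK$ be the
associated scale of Hilbert spaces. The space of Cauchy data is
\[
  \cW\defn\cK_{\frac12}\oplus\cK_{-\frac12},\qquad
  \cinner{v}{Qw}\defn\cinner{v_1}{w_2}+\cinner{v_2}{w_1}.
\]
It is a Krein space, since $(w_1,w_2)\mapsto(L_0^{-1/2}w_2,L_0^{1/2}w_1)$ is an
admissible involution.

We assume that the Cauchy problem for $B(t)$ defines a pseudo-unitary evolution
on $\cW$. This hypothesis is already used to define the retarded propagator.
Sufficient conditions on the coefficients are given in \cite[Sect.~5]{DS}, and
we have nothing to add to them. Choose $S_\pm(t)$ as in \eqref{eq:transport}. For
$f\in L^1_{\mathrm c}(I,\cK_{-\frac12})$ and $\bullet=\Feyn,\aFeyn$ define
\[
  G^\bullet f\defn\im\,(E^\bullet\iota f)_1 .
\]

\begin{corollary}
  \mbox{}
  \begin{enumerate}
    \item $G^\bullet f$ is the first component of the unique solution of
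      $Mw=\im\,\iota f$ with the Feynman, resp.\ anti-Feynman boundary
      conditions.
    \item $\cinner{G^\Feyn f}{g}=\cinner{f}{G^\aFeyn g}$ for compactly supported
      $f,g\in L^2(I,\cK)$. If $I$ is finite, $G^\bullet$ is bounded on
      $L^2(I,\cK)$ and $G^{\Feyn*}=G^\aFeyn$.
    \item Suppose that $B(t)$ is a generator as in Remark~\ref{rem:gen}. Then
      $G^\bullet Ku=u$ for every $u$ with compact support in the interior of $I$
      such that $w_u\in C(I,\cW_1)\cap C^1(I,\cW)$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  (1) is Thm.~\ref{thm:main}\,(2). For (2), use $\cinner{\iota f}{Qw}=\cinner{f}{w_1}$
  and Thm.~\ref{thm:main}\,(3). With integration over $I$ understood, they give
  \[
    \cinner{G^\Feyn f}{g}=-\im\cinner{E^\Feyn\iota f}{Q\iota g}
    =\im\cinner{\iota f}{QE^\aFeyn\iota g}=\cinner{f}{G^\aFeyn g}.
  \]
  Boundedness follows from Thm.~\ref{thm:main}\,(4) and the continuous embeddings
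  $\cK_{\frac12}\subset\cK\subset\cK_{-\frac12}$. For (3), apply $E^\bullet$ to
  \eqref{eq:reduction}, use Remark~\ref{rem:gen} and Thm.~\ref{thm:main}\,(2), and
  take the first component.
\end{proof}

\end{document}
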